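# Lifetime of the disordered state in ensembles of oscillators with hyperbolic chaotic phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Kuramoto-Bernoulli model, attractive global coupling of $N$ phases alternates with their $K$-fold expansion. We study its bistable regime without the Ott-Antonsen ansatz. In the thermodynamic limit, every initial density tends to disorder, to synchrony, or to the unstable Ott-Antonsen state. A finite ensemble with random initial phases synchronizes after a time $\exp[NV+o(N)]$, where $V$ is the least relative entropy of a density that synchronizes. We find the asymptotics of $V$ at both ends of the bistable range. At both ends $V$ is smaller than the Ott-Antonsen value, and near the threshold of synchrony it is asymptotically half of it.

## I. Introduction

Oscillators whose phases obey an expanding map were constructed by Kuznetsov [1]. To synchronize them, coupling must overcome a positive Lyapunov exponent of the phase. Pikovsky [2] described this competition with the Kuramoto-Bernoulli (KB) model. Using the Ott-Antonsen (OA) ansatz [3], he derived a map for the order parameter and showed that disorder and synchrony coexist above a critical coupling. He also saw in simulations that a finite ensemble can jump from disorder to synchrony. The fate of general distributions and the time of the jump were left undetermined.

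The closest later work is by Mendonca, Tönjes and Pereira [4], who simulated a related model built from Möbius maps [5]. They found exponentially distributed waiting times, with a finite-size scaling that an argument based on the unstable OA state did not reproduce. Exponentially long transients also occur in coupled shift maps [6], and large deviations in globally coupled maps are discussed in [7,8]. Rigorous results for infinite ensembles include bistability [9], synchronization of concentrated distributions [10], and local stability at strong coupling [11]. To our knowledge, the exponent of the synchronization time has not been determined for the KB model or for the model of [4]. One obstacle is that the dynamics has no noise and, when synchrony is stable, is not uniformly expanding.

Here we determine this exponent for the KB model in the whole bistable range. In Section II we classify the evolution of arbitrary densities and define a barrier $V$. In Section III we prove that the synchronization time is $\exp[NV+o(N)]$. In Section IV we evaluate $V$ near the threshold and at strong coupling. All results are analytical.

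## II. Kuramoto-Bernoulli model in the thermodynamic limit

### A. The model and OA evolution

We measure time in units of the inverse coupling constant. In an epoch of duration $T$ the phases obey
$$
\dot\varphi_k=R\sin(\Theta-\varphi_k),\qquad Z=Re^{i\Theta}=\frac1N\sum_k e^{i\varphi_k}. \tag{1}
$$
Then each phase is multiplied by an integer $K\ge2$. The two steps define a map $F$ of the $N$-torus. We put $\gamma=e^{-T}$ and assume throughout that $\gamma<1/K$, which is the bistable range of [2].

With $Z=\int e^{i\varphi}d\rho$, the same rule defines a map $\mathcal F$ on probability measures $\rho$ on the circle. Empirical measures of finite ensembles evolve by $\mathcal F$. Both $\mathcal F\rho$ and the path $Z(t)$ depend continuously on $\rho$ in the weak topology [12], which we use for all neighborhoods below. We write $\rho_n=\mathcal F^n\rho_0$, with mean field $Z_n$ and $R_n=|Z_n|$. Within an epoch, $\dot R=R\int\sin^2(\varphi-\Theta)\,d\rho\ge0$.

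Let $m$ be the uniform distribution and $z=e^{i\varphi}$. For $|a|<1$, the OA distribution $P_a$ has density $p_a=(1-|a|^2)/|z-a|^2$ with respect to $m$, and $\int z^jdP_a=a^j$ for $j\ge0$. On these distributions $\dot R=R(1-R^2)/2$, and the order parameter obeys the map [2]
$$
G(R)=\frac{R^K}{[R^2+\gamma(1-R^2)]^{K/2}}. \tag{2}
$$
In the variable $X=R^{-2}-1$ this is the convex map $X\mapsto(1+\gamma X)^K-1$. So $G$ is increasing and has one interior fixed point $R_u$, with $G(R)<R$ on $(0,R_u)$ and $G(R)>R$ on $(R_u,1)$. We call $\Gamma=\{P_a:|a|=R_u\}$ the unstable state.

We denote the $L^1$ distance by $\|\rho-\nu\|$ and the relative entropy by $H(\rho|\nu)=\int\log(d\rho/d\nu)\,d\rho$, and write $H(\rho)=H(\rho|m)$. We use these standard facts [13].

- Neither $\|\rho-\nu\|$ nor $H(\rho|\nu)$ increases when both measures are transported by the same map.
- Pinsker's inequality: $\|\rho-\nu\|^2\le2H(\rho|\nu)$.
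- For bounded $f$,
$$
H(\rho|\nu)\ge\int f\,d\rho-\log\int e^f d\nu. \tag{3}
$$
- Sanov's theorem: the empirical measure of $N$ independent uniform phases lies in a set $Y$ with probability at most $\exp[-N\inf_YH+o(N)]$ if $Y$ is closed, and at least this if $Y$ is open. The sets $\{H\le v\}$ are compact.

### B. Absorbing neighborhoods of synchrony

Choose $\ell,q>0$ so small that
$$
r_0:=(1-q)\cos\ell-q>R_u,\qquad K\gamma^{r_0}<1.
$$
Let $U$ be the open set of measures that give mass greater than $1-q$ to some open arc of length $\ell$. For $\varphi$ in such an arc,
$$
R\cos(\Theta-\varphi)=\int\cos(\varphi'-\varphi)\,d\rho(\varphi')\ge r_0 .
$$
The left side is the local contraction rate of the flow (1). Hence the transported arc keeps its mass and shrinks by at least the factor $K\gamma^{r_0}$ per period. It follows that $\mathcal FU\subset U$ and that $R\ge r_0$ on $U$. By continuity both statements hold for the closure $\overline U$.

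We call $U$ a *trap*. By Markov's inequality it contains every measure with $R>r_*:=1-q[1-\cos(\ell/2)]$.

### C. Evolution of an arbitrary density

In terms of $z$, Eq. (1) reads $\dot z=(Z-\bar Zz^2)/2$, and its flow consists of Möbius maps of the unit disc [14]. Therefore $\rho_n$ is the image of $\rho_0$ under a finite Blaschke product $B_n$, which depends on $\rho_0$. Such a map sends $P_w$ to $P_{B_n(w)}$, because composition with it preserves harmonic functions.

We follow the image of $m$ under the same maps. It is $P_{a_n}$ with $a_n=B_n(0)$. The point $a$ moves with the flow during an epoch, ends it at a position $b_n$, and then jumps to $a_{n+1}=b_n^K$. At all times
$$
\|\rho-P_a\|\le\|\rho_0-m\|,\qquad H(\rho|P_a)\le H(\rho_0). \tag{4}
$$

**Theorem 1.** *If $\rho_0$ has a density, exactly one of the following holds: (i) $\|\rho_n-m\|\to0$; (ii) the $L^1$ distance from $\rho_n$ to $\Gamma$ tends to zero; (iii) $R_n\to1$.*

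The loss of memory used in the proof is a familiar property of contracting sequences of inner functions [15,16]. We include the short argument.

*Proof.* Suppose first that $|a_n|\to1$. Since $\int|B_n-a_n|^2dm=1-|a_n|^2$, the difference $B_n-a_n$ tends to zero in $m$-measure, and so in $\rho_0$-measure. This gives (iii).

Otherwise $|b_n|\le c<1$ for infinitely many $n$. Fix $w$ in the disc. By the Schwarz-Pick lemma, the hyperbolic distance between the orbits of $w$ and $0$ never increases. At the end of each of these epochs both points lie in a fixed hyperbolic ball, on which $z^K$ is a strict contraction. So the distance tends to zero, and $\|P_{B_n(w)}-P_{a_n}\|\to0$. Linear combinations of the kernels $p_w$ are dense in $L^1(m)$, so $\|\rho_n-P_{a_n}\|\to0$.

Uniform continuity of $\mathcal F$ now gives $|a_{n+1}|=G(|a_n|)+o(1)$. If such a sequence is at a fixed distance from $R_u$ at a sufficiently late time, it converges to $0$ or to $1$. The limit $1$ has been excluded, so $|a_n|$ tends to $0$ or to $R_u$. ∎

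In case (iii) we say that $\rho_0$ *synchronizes*. Since $r_0>R_u$, a density synchronizes if and only if its orbit enters $U$, and the same holds with $\overline U$ in place of $U$. We define the barrier
$$
V=\inf\{H(\rho):\ \rho\text{ is a density that synchronizes}\}. \tag{5}
$$
Restricting the infimum to OA distributions gives $V\le V_{OA}:=-\log(1-R_u^2)$.

The barrier is positive. If $H(\rho_0)$ is small, then by Pinsker's inequality and (4), $|a_{n+1}|-G(|a_n|)$ is small uniformly in $n$. Then $|a_n|\le R_u/2$ for all $n$, and $\rho_0$ does not synchronize.

## III. Finite ensembles

Let the $N$ initial phases be independent and uniform. Now $\rho_n$ denotes their empirical measure after $n$ periods. Fix $r\in(r_*,1)$. Let $\tau_N$ be either the first $n$ with $R_n>r$, or the first $n$ from which on the order parameter stays above $r$ forever.

**Theorem 2.** *For every $K\ge2$ and $\gamma<1/K$, and for both definitions of $\tau_N$,*
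$$
\frac1N\log\tau_N\to V\quad\text{in probability as }N\to\infty. \tag{6}
$$
*Moreover, for $0<\kappa<V$,*
$$
\frac1N\log\Pr(\tau_N\le e^{\kappa N})\to\kappa-V. \tag{7}
$$

The set $\{R>r\}$ is contained in one trap and contains a smaller one. Both versions of $\tau_N$ lie between the entrance times of these traps. It therefore suffices to prove (6) and (7) for the entrance time $\sigma$ of an arbitrary trap $U$.

The plan follows the Freidlin-Wentzell treatment of noisy systems [17]. In place of the Markov property we use hyperbolic times [18], with estimates uniform in $N$.

### A. Expansion and hyperbolic times

On the torus we use the norm $|v|^2=N^{-1}\sum_kv_k^2$. Linearization of (1) gives
$$
\frac12\frac{d|v|^2}{dt}=-\frac RN\sum_k\cos(\Theta-\varphi_k)\,v_k^2+\Big|\frac1N\sum_kv_ke^{i\varphi_k}\Big|^2 . \tag{8}
$$
The right side lies between $-R|v|^2$ and $2|v|^2$. The divergence of the flow is $1-NR^2$. Hence
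$$
|DF\,v|\ge e^{\Lambda}|v|,\qquad \Lambda=\log K-\int_0^TR\,dt,
$$
$$
\log\det DF=N\log K-\int_0^T(NR^2-1)\,dt .
$$
The order parameter is 1-Lipschitz in this norm. So $\Lambda$ and $N^{-1}\log\det DF$ have a Lipschitz constant $C_0$ independent of $N$. Also, $\Lambda$ is a continuous function of the measure.

Clearly $\Lambda(m)=\log K$. The essential point is that $\Lambda$ is also positive on $\Gamma$. There $R$ grows during an epoch from $R_u=e^{-Ks}$ to $e^{-s}$, for some $s>0$, so
$$
\int_0^TR\,dt=\int_{e^{-Ks}}^{e^{-s}}\frac{2\,dR}{1-R^2}=\log\frac{\tanh(Ks/2)}{\tanh(s/2)}<\log K .
$$
Let $3\lambda>0$ be the value of $\Lambda$ on $\Gamma$. We call $n$ a *hyperbolic time* of an orbit if
$$
\sum_{j=n-k}^{n-1}\Lambda(\rho_j)>2\lambda k\qquad\text{for all }1\le k\le n .
$$
Time $0$ counts as hyperbolic. Three properties follow directly.

- For fixed $n$, the condition is open in $\rho_0$.
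- If $n$ is hyperbolic for $\rho_0$ and $n'$ is hyperbolic for $\rho_n$, then $n+n'$ is hyperbolic for $\rho_0$.
- In cases (i) and (ii) of Theorem 1, all large $n$ are hyperbolic.

### B. Probability densities at hyperbolic times

After $n$ periods, the configuration has the density
$$
h_n(x)=\sum_{F^nx_0=x}\frac1{\det DF^n(x_0)}
$$
with respect to $m^N$. Let $g_n(x)$ be the part of this sum coming from orbits for which $n$ is hyperbolic. We claim that there is a constant $C$, independent of $n$ and $N$, such that
$$
g_n(x)\le e^{C\eta N}h_n(x')\qquad\text{if }|x-x'|\le\eta<\lambda/C_0 . \tag{9}
$$

To prove this, take such an orbit $x_0,\dots,x_n=x$. Since $F$ is a covering map, the segment from $x$ to $x'$ has a unique lift starting at each $x_j$. Trace the segment from $x$. As long as all lifted pieces are shorter than $\lambda/C_0$, we have $\Lambda\ge\Lambda(x_j)-\lambda$ on the $j$-th piece. The piece at $x_{n-k}$ then has length at most $\eta e^{-\lambda k}$, so the condition never fails.

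The logarithms of $\det DF^n$ at the two ends of the lift at $x_0$ thus differ by at most $NC_0\eta\sum_{k\ge1}e^{-\lambda k}$. Distinct preimages of $x$ lead to distinct preimages of $x'$. Summing over them gives (9).

Next divide the circle into $J$ equal arcs, with $2\pi/J<\lambda/C_0$. This divides the torus into cubes. Let $\omega_1,\dots,\omega_J$ be the fractions of the phases of $x$ in the arcs, and let $\mathcal C$ be the union of all cubes with these fractions. The multinomial bound [13] gives
$$
m^N(\mathcal C)\ge(N+1)^{-J}\exp\Big[-N\sum_i\omega_i\log(J\omega_i)\Big].
$$
By permutation symmetry, the mean of $h_n$ over the cube of $x$ equals its mean over $\mathcal C$, which is at most $1/m^N(\mathcal C)$. Averaging (9) over $x'$ in the cube yields
$$
g_n(x)\le(N+1)^J\exp\Big[N\Big(\frac{2\pi C}J+\sum_i\omega_i\log(J\omega_i)\Big)\Big].
$$
The sum is at most $\log J$. For fixed $J$ it tends to zero as the empirical measure of $x$ tends to $m$. We obtain two bounds, valid for all large $N$, all $n$ and all Borel sets $Y$. First, with a constant $C_1$,
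$$
\Pr(n\text{ hyperbolic},\ \rho_n\in Y)\le e^{C_1N}\Pr(\rho_0\in Y). \tag{10}
$$
Second, for each $\varepsilon>0$ there is an open neighborhood $W$ of $m$, disjoint from $U$, with
$$
\Pr(n\text{ hyperbolic},\ \rho_n\in W\cap Y)\le e^{\varepsilon N}\Pr(\rho_0\in Y). \tag{11}
$$

### C. Escape from disorder and from the unstable state

Let $f$ be a smooth orientation-preserving diffeomorphism of the circle that moves points by at most $\eta<\lambda/C_0$. Apply it to all $N$ phases. A change of variables and (9) give
$$
\Pr(\rho_n\in f_*Y)\ge\exp\Big[N\Big(\inf_{\rho\in Y}\int\log f'\,d\rho-C\eta\Big)\Big]\Pr(n\text{ hyperbolic},\ \rho_n\in Y), \tag{12}
$$
where $f_*$ denotes transport by $f$. Fix $\varepsilon>0$. We use (12) twice.

*The unstable state.* For $|a|=R_u$, choose a Möbius map $f$ that sends $a$ to a point $a'$ with $R_u<|a'|<r_0$. Take it so close to the identity that $\sup|\log f'|+C\eta<\varepsilon/2$. The measure $P_{a'}$ lies outside $\overline U$ and synchronizes. So $P_a$ has an open neighborhood $Y$ such that $f_*Y$ avoids $U$ and enters it within a fixed number of periods.

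Finitely many such sets cover $\Gamma$. We obtain an open set $W_1\supset\Gamma$ and an integer $L$ such that, for large $N$ and all $n$,
$$
\Pr(n<\sigma\le n+L)\ge e^{-\varepsilon N}\Pr(n\text{ hyperbolic},\ \rho_n\in W_1). \tag{13}
$$

*The disordered state.* Choose a synchronizing density $\nu$ with $H(\nu)<V+\varepsilon/4$. We may take it smooth and positive, because convolution does not increase $H$ and entering $U$ is an open condition.

For $j\ge1$ the density $\nu_j(\varphi)=\nu(K^j\varphi)$ has the same entropy and zero mean field. Hence $\mathcal F^j\nu_j=\nu$, and $\nu_j$ synchronizes. It gives mass $K^{-j}$ to each arc of length $2\pi K^{-j}$. The diffeomorphism $f$ with $f(0)=0$ and $f_*m=\nu_j$ therefore moves points by at most $\eta=2\pi K^{-j}$. It also satisfies $\int\log f'\,dm=-H(\nu)$.

Take $j$ large and apply (12) to a small open neighborhood $W_0$ of $m$. After increasing $L$ if necessary, we get for all $n$
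$$
\Pr(n<\sigma\le n+L)\ge e^{-(V+\varepsilon)N}\Pr(n\text{ hyperbolic},\ \rho_n\in W_0). \tag{14}
$$

Inequality (13) also has a consequence for the thermodynamic limit:
$$
H(\rho)<V\quad\Longrightarrow\quad\mathcal F^n\rho\to m . \tag{15}
$$
Indeed, by (5) and Theorem 1 the only alternative is that the orbit approaches $\Gamma$. Then for some $n$, all measures near $\rho$ have $n$ as a hyperbolic time and are in $W_1$ at that time. Sanov's lower bound and (13) give
$$
\Pr(\sigma\le n+L)\ge e^{-N[H(\rho)+\varepsilon]+o(N)}.
$$
But this event implies that $\rho_0$ lies in the closed set $\mathcal F^{-(n+L)}\overline U$, on which $H\ge V$. Sanov's upper bound gives $V\le H(\rho)+\varepsilon$, a contradiction for small $\varepsilon$.

### D. Counting the returns

*Lower bound on $\sigma$.* Take $W$ from (11), and call a hyperbolic time $n\ge1$ with $\rho_n\in W$ a return. Let $Y$ be the set of measures whose orbit has no return. It is closed, and $H\ge V$ on it by (15). So $\Pr(\rho_0\in Y)\le e^{-N(V-\varepsilon)}$ for large $N$.

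No return occurs after the orbit enters $U$. Thus, if $\sigma\le t$, either $\rho_0\in Y$ or there is a last return $n<t$. In the second case $\rho_n\in W\cap Y$, since hyperbolic times concatenate. By (11), for large $N$ and all $t$,
$$
\Pr(\sigma\le t)\le(t+1)\,e^{-N(V-2\varepsilon)}. \tag{16}
$$

*Upper bound on $\sigma$.* Now call a hyperbolic time $n\ge1$ a return if $\rho_n\in W_0\cup W_1$. Let $\mathcal N(t)$ be the number of returns up to time $t$. Add (13) and (14) and sum over $n\le t$. Each value of $\sigma$ is counted at most $L$ times, so
$$
\mathbb E\,\mathcal N(t)\le2L\,e^{N(V+\varepsilon)}\Pr(\sigma\le t+L). \tag{17}
$$

It remains to show that returns are frequent before $\sigma$. Let $Y_M$ be the open set of measures whose orbit has a return, or is in $U$, at one of the times $1,\dots,M$. These sets increase with $M$, and by Theorem 1 their union contains all densities. By compactness, some $Y_M$ contains $\{H\le V+C_1+4\varepsilon\}$. Sanov's theorem and (10) then give, for large $N$,
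$$
\Pr(n\text{ hyperbolic},\ \rho_n\notin Y_M)\le e^{-N(V+3\varepsilon)} .
$$
Let $t\le e^{N(V+2\varepsilon)}$. With probability tending to one, no hyperbolic time $n\le t$ has $\rho_n\notin Y_M$. On this event, starting from the hyperbolic time $0$, we find
$$
\sigma>t\quad\Longrightarrow\quad\mathcal N(t)\ge\lfloor t/M\rfloor . \tag{18}
$$

For $t=\lfloor e^{N(V+2\varepsilon)}\rfloor$, relations (17), (18) and Markov's inequality give $\Pr(\sigma>t)\to0$. Together with (16) this proves (6).

For $t=\lfloor e^{\kappa N}\rfloor-L$ with $0<\kappa<V$, we now know that $\Pr(\sigma>t)\to1$. Then (18) gives $\mathbb E\,\mathcal N(t)\ge(1-o(1))t/M$, and (17) gives
$$
\Pr(\sigma\le e^{\kappa N})\ge e^{N(\kappa-V-\varepsilon)+o(N)}.
$$
Together with (16) this proves (7). ∎

## IV. Height of the barrier

The distance from the threshold of synchrony is $\delta=\log[1/(K\gamma)]=T-\log K$. For strong coupling we need the constant
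$$
c_K=\inf\sum_{j=0}^M\big(w_j-w_{j-1}^K\big)^2, \tag{19}
$$
where the infimum is over all $M\ge0$ and all paths in $[0,1]$ with $w_{-1}=0$ and $w_M=1$.

The step that first reaches $1/2$ shows that $c_K\ge1/16$. The path $(w_0,w_1)=(w,1)$ with $w$ slightly below $1$ shows that $c_K<1$. For $K=2$, the path $0.4,\,0.65,\,0.8,\,0.9,\,0.95,\,1$ gives $c_2<0.64$.

**Theorem 3.** *For fixed $K$,*
$$
V=\tfrac12\log(1/\delta)+O(1)\qquad(\delta\to0), \tag{20}
$$
$$
V=(c_K+o(1))\,\gamma^{K/(K-1)}\qquad(\gamma\to0). \tag{21}
$$

### A. Near the threshold of synchrony

Take the uniform distribution on an arc of length $\ell=\sqrt{\delta/T}$. Since $T\cos\ell>\log K$, the argument of Section II B with $q=0$ shows that the arc shrinks to zero. The entropy is $\log(2\pi/\ell)$, which proves the upper bound in (20).

For the lower bound we construct a Lyapunov function. Let $\rho_0$ be a synchronizing density of finite entropy, and let $a$ be the accompanying point of Section II C. Define
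$$
u(a)=\log\max p_a=\log\frac{1+|a|}{1-|a|},\qquad k_a=e^{-u}p_a\le1,
$$
$$
\Phi=H(\rho)-\frac32\int\log k_a\,d\rho\ \ge\ H(\rho).
$$

*Kuramoto epoch.* Along a trajectory, the logarithms of the densities of $\rho$ and of $P_a$ both grow at the rate $R\cos(\Theta-\varphi)$. So $H(\rho)$ and $\int\log p_a\,d\rho$ both grow at the rate $R^2$. The equation for $a$ gives $\dot u\le R\le(1+R^2)/2$. Therefore
$$
\dot\Phi=-\tfrac12R^2+\tfrac32\dot u\le\tfrac12(1+\dot u).
$$
Put
$$
e_n=\int_0^T(1-R)\,dt,\qquad E_n=T-u(b_n)+u(a_n)\ge e_n .
$$
During epoch $n$, $\Phi$ increases by at most $T-E_n/2$.

*Bernoulli step.* Write $b=b_n$ and $|b|=e^{-s}$. Here $\Phi$ is the entropy of $\rho$ relative to the measure $k_b^{3/2}m$, and relative entropy does not increase under transport. So $\Phi$ increases by at most
$$
\sup_{|w|=1}\ \log\Big[\frac1K\sum_{z^K=w}\Big(\frac{k_b(z)}{k_{b^K}(w)}\Big)^{3/2}\Big]. \tag{22}
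$$
With $\theta=\arg z-\arg b$, we have $1/k_b=1+\sin^2(\theta/2)/\sinh^2(s/2)$. The inequalities $|\sin Kx|\le K|\sin x|$ and $\sinh Kx\ge K\sinh x$ for $x\ge0$ show that each ratio in (22) is at most $1$. Since $P_b$ is mapped to $P_{b^K}$, the ratios add up to
$$
e^{\beta_n}:=Ke^{u(b^K)-u(b)}=\frac{K\tanh(s/2)}{\tanh(Ks/2)}\ge1 .
$$
If $e^{\beta_n}\le2$, convexity shows that the sum in (22) is at most $1+(e^{\beta_n}-1)^{3/2}$, its value for the ratios $1,\ e^{\beta_n}-1,\ 0,\dots,0$. Over a whole period we then have
$$
\Phi_{n+1}-\Phi_n\le\delta-\tfrac12E_n+(e^{\beta_n}-1)^{3/2},\qquad u(a_{n+1})-u(a_n)=\delta-E_n+\beta_n . \tag{23}
$$

*Summation.* Let $y_n=e^{-u(a_n)}$. Then $y_{n+1}=\tanh(Ks/2)$, and $\beta_n=O(y_{n+1}^2)$ for small $y_{n+1}$. So there are constants $A$ and $y_*<1$, depending only on $K$ and with $Ay_*\le1/4$, such that
$$
y_{n+1}\le y_*\quad\Longrightarrow\quad e^{\beta_n}\le2\ \text{ and }\ (e^{\beta_n}-1)^{3/2}\le Ay_{n+1}\beta_n .
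$$
The second relation in (23) and the inequality $e^x\ge1+x$ give $y_{n+1}-y_n\le y_{n+1}(E_n-\beta_n)$. If $y_{n+1}\le y_*$ and $e_n\ge4\delta$, it follows that
$$
(\Phi_{n+1}+Ay_{n+1})-(\Phi_n+Ay_n)\le-\tfrac14E_n+Ay_{n+1}E_n\le0 . \tag{24}
$$

Let $n_1$ be the first index with $e_{n_1}<4\delta$. It exists because $R_n\to1$. Let $n_0\le n_1$ be the last index with $y_{n_0}>y_*$. It exists because $y_0=1$. Inequality (24) holds for $n_0\le n<n_1$.

From (4) and the bounds $p_a\le e^u$ and $k_a\ge e^{-2u}$, we get $\Phi_{n_0}\le H(\rho_0)+4\log(1/y_*)$. Hence the distribution $\tilde\rho$ at the end of epoch $n_1$ satisfies
$$
H(\tilde\rho)\le H(\rho_0)+4\log(1/y_*)+A+T .
$$
Since $R$ is nondecreasing within an epoch, $\tilde\rho$ has $1-R<4\delta/T$. Apply (3) with $\nu=m$ and $f=-[1-\cos(\varphi-\Theta)]/\delta$. The inequality $1-\cos\varphi\ge2\varphi^2/\pi^2$ on $[-\pi,\pi]$ gives $\int e^fdm\le\sqrt\delta$, so
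$$
H(\tilde\rho)\ge\tfrac12\log(1/\delta)-4/T .
$$
As $T\to\log K$, the two bounds on $H(\tilde\rho)$ prove (20).

### B. Strong coupling

Put $\alpha=\gamma^{K/(2K-2)}$, so that $\alpha e^{T/2}=\alpha^{1/K}$. The fixed-point equation for (2) gives $R_u/\alpha\to1$ as $\gamma\to0$. Consider densities with $H(\rho_0)\le\alpha^2$, and define
$$
w_n=Z_n/\alpha,\qquad \xi_n=(Z_n-a_n)/\alpha .
$$
We will see that the $\xi_n$ act as noise on the mean field. This agrees with the picture in [4], where the Bernoulli map shifts fluctuating high harmonics into the first one. Below, $o(1)$ refers to $\gamma\to0$ and is uniform in $n$ and $\rho_0$.

*Map for the mean field.* Let $Z^{(2)}=\int z^2d\rho$. By (4) and Pinsker's inequality, $|Z-a|\le2\alpha$ and $|Z^{(2)}-a^2|\le2\alpha$ at all times. In particular $|\xi_n|\le2$. If $Z=0$ at the start of an epoch, it stays zero. Otherwise the equation $\dot Z=(Z-\bar ZZ^{(2)})/2$ gives, for small $\gamma$,
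$$
\Big|\frac d{dt}\log Z-\frac12\Big|\le\frac{R^2+7\alpha}2 . \tag{25}
$$
Suppose $|w_n|\le A$, with $A$ fixed. While $R\le2A\alpha e^{t/2}$, the integral of the right side is $O(\alpha^{2/K}+\alpha T)=o(1)$. So this bound on $R$ persists, and $Z(t)=\alpha w_ne^{t/2}(1+o(1))$ throughout the epoch. Thus $b_n=\alpha^{1/K}(w_n+o(1))$, and
$$
w_{n+1}=w_n^K+\xi_{n+1}+o(1),\qquad w_0=\xi_0 . \tag{26}
$$
Also $\int_0^TR\,dt=o(1)$, so the Möbius map of this epoch is uniformly close to the identity. Hence, over a bounded number of periods with bounded $w$, the map $B_{n,j}$ that carries $\rho_n$ to $\rho_j$ satisfies
$$
B_{n,j}(z)=z^{K^{j-n}}+o(1)\qquad\text{uniformly on }|z|=1. \tag{27}
$$

*Lower bound.* Suppose that for some $c<c_K$ and a sequence $\gamma\to0$ there are synchronizing densities with $H(\rho_0)\le c\alpha^2$. Fix $M$, and consider times with $|w_j|\le1$ for $n\le j<n+M$. Let $S=\sum_{j=n}^{n+M}|\xi_j|^2$ and
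$$
f=2\alpha\sum_{j=n}^{n+M}\operatorname{Re}\big[\bar\xi_j(B_{n,j}-a_j)\big].
$$
Then $\int f\,d\rho_n=2\alpha^2S$, $\int f\,dP_{a_n}=0$ and $f=O(\alpha)$. Since $a_n=O(\alpha)$, relation (27) and orthogonality of the harmonics give $\int f^2dP_{a_n}=2\alpha^2(S+o(1))$. So $\log\int e^fdP_{a_n}=\alpha^2(S+o(1))$, and (3) and (4) yield
$$
S\le c+o(1). \tag{28}
$$

Choose $0<\eta<\sqrt{c_K}-\sqrt c$. Shift time so that $|w|$ first reaches $1-\eta$ at time $0$, and set $w=\xi=0$ before the start of the orbit. Along a subsequence, all $w_j$ and $\xi_j$ with $j\le0$ converge. By (26) and (28), the limits satisfy
$$
w_j=w_{j-1}^K+\xi_j,\qquad\sum_{j\le0}|\xi_j|^2\le c,\qquad |w_j|\le1-\eta\le|w_0|\quad(j<0).
$$
The inequality $|w_j|\le(1-\eta)|w_{j-1}|+|\xi_j|$ shows that $w_j\to0$ as $j\to-\infty$. Use the path $|w_{-M}|,\dots,|w_{-1}|,1$ in (19). Its cost is at most
$$
|w_{-M}|^2+\sum_{-M<j<0}|\xi_j|^2+(|\xi_0|+\eta)^2 .
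$$
Letting $M\to\infty$ gives $\sqrt{c_K}\le\sqrt c+\eta$, a contradiction.

*Upper bound.* Let $c_K<c<1$. Choose a path $w^*_0,\dots,w^*_M$ in (19) with cost below $c$, and raise its last point slightly above $1$, keeping the cost below $c$. Put $\zeta_j=w_j^*-(w_{j-1}^*)^K$ for $j\le M$ and $\zeta_j=0$ for $j>M$. Take the density
$$
\rho_0(\varphi)=1+2\alpha\sum_{j=0}^M\zeta_j\cos(K^j\varphi). \tag{29}
$$
Its entropy is $\alpha^2(\sum_j\zeta_j^2+o(1))$, which is below $c\alpha^2$ for small $\gamma$.

We have $\xi_j=\alpha^{-1}\int B_j(\rho_0-1)\,dm$. Induction with (26) and (27) shows that $\xi_j\to\zeta_j$ and $w_j\to w_j^*$ for each fixed $j$, where the path is continued by $w^*_{j+1}=(w_j^*)^K$. The continued path is unbounded. So for small $\gamma$ there is an $n$ with $R_n\ge12\alpha$.

This inequality persists. By (25), $\frac d{dt}R^{-2}\le1-(1-7\alpha)R^{-2}$. For small $\gamma$, at the end of the epoch,
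$$
R^{-2}\le2\gamma R_n^{-2}+2\le(6\alpha^{1/K})^{-2}.
$$
Thus $|b_n|\ge6\alpha^{1/K}-2\alpha\ge4\alpha^{1/K}$, and $R_{n+1}\ge(4^K-2)\alpha\ge12\alpha$. Since $12\alpha>R_u$, Theorem 1 shows that $\rho_0$ synchronizes. This proves (21). ∎

## V. Discussion

We have shown that the three states found with the OA ansatz in [2] are the only possible limits of an initial density. In a finite ensemble the disordered state is a transient at every coupling in the bistable range. Its lifetime is $\exp[NV+o(N)]$, and by (7) the transition probability per period is $\exp[-NV+o(N)]$.

The OA ansatz thus gives the correct states but the wrong lifetime. From (2) one finds $V_{OA}=\log(1/\delta)+O(1)$ near the threshold and $V_{OA}\sim\gamma^{K/(K-1)}$ at strong coupling. By Theorem 3, the ratio $V/V_{OA}$ tends to $1/2$ and to $c_K<1$ in these two limits.

The asymptotically optimal fluctuations show why. Near the threshold, it suffices to gather the phases in an arc of width of order $\sqrt\delta$, whereas the heavy-tailed OA distribution needs a width of order $\delta$. At strong coupling, the fluctuation (29) is spread over the harmonics $1,K,K^2,\dots$, which the Bernoulli map brings to the mean field one after another.

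In Theorem 3 the limit $N\to\infty$ is taken first. Synchronization here means that the order parameter stays above a prescribed level arbitrarily close to $1$, so the capture of the last individual oscillators is not covered. The subexponential prefactor of the lifetime remains open, as does the corresponding question for the autonomous oscillators that form the second model of [2].
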